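\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\cD{{\mathcal D}}
\def\cL{{\mathcal L}}
\def\cN{{\mathcal N}}
\def\cP{{\mathcal P}}
\def\cU{{\mathcal U}}
\def\cV{{\mathcal V}}
\def\cW{{\mathcal W}}
\def\cY{{\mathcal Y}}
\def\cZ{{\mathcal Z}}
\def\pd{\partial}
\def\wh{\widehat}
\newcommand{\Remark}{\medskip\noindent{\bf Remark.} }

\begin{document}
\title{Hypergeometric Picard--Fuchs systems for arbitrary polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every polynomial $H(x,y)$, with no assumption on its critical points or its
behaviour at infinity, we construct a Picard--Fuchs system of minimal size which is
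both hypergeometric and Fuchsian: $(t-A)\dot X=BX$, where $A,B$ are constant and $A$
is diagonal. We also show that every finitely generated module of Abelian integrals
which has full rank and is closed under integration has a basis satisfying a
hypergeometric system. For polynomials in any number of variables, we prove that the
minimal Picard--Fuchs system can be made Fuchsian without adding singular points.
\end{abstract}

Integrating a polynomial one-form over a cycle of the curve $\{H(x,y)=t\}$ gives a
multivalued function of $t$, called an Abelian integral. The zeros of such functions
control the birth of limit cycles from Hamiltonian vector fields, and they are usually
studied through Picard--Fuchs systems. Such a system is {\em irredundant} if its size
is the first Betti number $\mu$ of the generic level curve. It depends on a choice of
$\mu$ forms, and one wants the choice that makes it simplest. We call the system
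{\em hypergeometric} if it reads
\[
(t-A)\dot X=BX
\]
with constant matrices $A$ and $B$. If moreover $A$ is diagonal (the Okubo normal
form), then all singular points, including infinity, are Fuchsian.

For $H$ regular at infinity, Novikov and Yakovenko \cite{NY} found a hypergeometric
system of about twice the minimal size. For the same polynomials Novikov \cite{Nov},
using Gavrilov's description of the module of Abelian integrals \cite{Gav}, obtained
an irredundant system $(t-A)\dot X=(B_0+tB_1)X$. He showed that it may be non-Fuchsian,
both at infinity and at critical values, and noted that the gauge transformation
which repairs this does not keep its shape. By Sabbah's solution of the Birkhoff
problem for the Brieskorn lattice \cite{Sab}, one can achieve $B_1=0$ for all
cohomologically tame polynomials in any number of variables. There, too, $A$ is the
operator of multiplication by $H$ in the Jacobian algebra, which need not be
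diagonalizable.

Less is known without tameness. The Brieskorn module is then in general not finitely
generated \cite{DS}. Hodge theory still provides distinguished lattices \cite{SY},
but does not make $A$ diagonalizable. Even the existence of an irredundant Fuchsian
system of any shape is not automatic, because of Bolibruch's counterexamples to the
Riemann--Hilbert problem \cite{AB}. For arbitrary $H(x,y)$, Kostov \cite{Ko2} deduced
it from a conjecture of Bolibruch.

We prove that {\em every} nonconstant $H(x,y)$ has an irredundant hypergeometric
system with diagonal $A$ and with no finite singular points other than the atypical
values of $H$ (Theorem~\ref{main}). The polynomial may have non-isolated critical
points, singularities at infinity, and reducible or disconnected fibres. The same
theorem gives a hypergeometric basis in every lattice of Abelian integrals closed
under integration. We then prove Kostov's statement unconditionally and in any number
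of variables (Theorem~\ref{fuchs}). In three or more variables we obtain both
properties at once only for tame polynomials (Proposition~\ref{tame}).

In place of division by $dH$ we use the fact that an Abelian integral always has a
primitive of the same kind. This forces the hypergeometric shape on a system which is
Fuchsian at infinity. To make it Fuchsian at infinity we use the method of Bolibruch
and Kostov. That method is designed for irreducible monodromy, so the main work is to
handle the extensions between irreducible factors.

\section{Generalities without genericity}\label{general}

Throughout, $H$ is a nonconstant polynomial on $\C^m$, $m\ge2$. Only in
\S\ref{derivation} do we require $m=2$. Let $\Sigma=\{t_1,\dots,t_s\}$ be the finite
set of atypical values of $H$, critical values included, so that $H$ is a locally
trivial fibration over $\C\setminus\Sigma$. Put $\Delta(t)=\prod_j(t-t_j)$. Let $F$ be
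the fibre over a base point, $V=H^{m-1}(F,\C)$ and $\mu=\dim V$. We assume $\mu>0$,
so $s\ge1$. The monodromy operators along a standard system of loops are denoted by
$T_1,\dots,T_s,T_\infty$.

A polynomial $(m-1)$-form $\omega$ defines the multivalued $V$-valued function
$\delta\mapsto\oint_{\delta(t)}\omega$. These functions form a $\C[t]$-module $\cP$,
the {\em module of Abelian integrals}; multiplication by $t$ corresponds to
$\omega\mapsto H\omega$. The {\em period matrix} of $\omega_1,\dots,\omega_\mu$ has
entries $\oint_{\delta_j(t)}\omega_i$, where the $\delta_j$ form a basis of
$H_{m-1}(F,\C)$. We write $\pd=d/dt$ and use two standard facts.

First, $\cP[1/\Delta]$ is the module of all holomorphic sections of the cohomology
bundle over $\C\setminus\Sigma$ with moderate growth at $\Sigma\cup\{\infty\}$. It is
free of rank $\mu$ over $\C[t,1/\Delta]$ and stable under $\pd$. Indeed, periods have
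moderate growth by the regularity theorem \cite{De1}, and polynomial forms span the
cohomology of each smooth fibre \cite{Gr}.

Second,
\begin{equation}\label{prim}
\cP\subset\pd\cP .
\end{equation}
For $dH\wedge\omega$ is a polynomial form of top degree, so it equals $d\eta$ with
$\eta$ polynomial, and $\pd\oint\eta=\oint\omega$ by the Gelfand--Leray formula
\cite{AVG}.

Thus $\cV=\C(t)\otimes\cP$ is a differential module over $\C(t)$. For any such module
$\cU$ and any $p\in\mathbb P^1$ put $\wh\cU_p=\C((z))\otimes\cU$, where $z=t-p$, or
$z=1/t$ if $p=\infty$. A {\em local lattice} at $p$ is the $\C[[z]]$-span of a basis of
$\wh\cU_p$. It is {\em logarithmic} if it is stable under $z\pd_z$, and $p$ is a
regular singular point if such a lattice exists. In that case every finite subset of
$\wh\cU_p$ generates a finitely generated $\C[[z]]$-module under $z\pd_z$, and
differential submodules of $\wh\cU_p$ correspond to subspaces invariant under the local
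monodromy. Likewise, modules whose singular points are regular and lie in
$\Sigma\cup\{\infty\}$ correspond to representations of $\pi_1(\C\setminus\Sigma)$, see
\cite{De1}.

A {\em lattice} is a finitely generated $\C[t]$-submodule $L$ spanning $\cU$. Together
with a local lattice $M$ at infinity it defines a vector bundle $(L,M)$ on $\mathbb P^1$.
By the Birkhoff--Grothendieck theorem, $L$ has a basis $e=(e_1,\dots,e_r)^T$ such that
the $t^{k_i}e_i$ form a basis of $M$, for some integers $k_1\ge\dots\ge k_r$. The
degree of the bundle is $\sum k_i$, and the bundle is trivial if all $k_i=0$. If it is
trivial and $M$ is logarithmic, then
\begin{equation}\label{loginf}
\pd e=\Omega e,\qquad \Omega=O(1/t)\quad\text{as }t\to\infty .
\end{equation}
Submodules and quotients of $\cU$ inherit bundles, by intersection and projection.
Since $H^1(\mathbb P^1,\mathcal O)=0$, an extension of trivial bundles is trivial.

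\section{Trivialization at infinity}\label{triv}

The lemma of this section is the Bolibruch--Kostov argument \cite{AB,Ko1}, in the
semistable form of \cite{Bo2}. We include a proof, since we need to control how far it
moves the lattice.

Let $\cU$ have rank $r$ and a regular singular point at infinity. Choose a basis
$f_1,\dots,f_r$ of $\wh\cU_\infty$ such that $z\pd_zf_i$ lies in the $\C$-span of
$f_1,\dots,f_i$. For $d\in\Z^r$ let $M_d$ be the local lattice with basis
$t^{d_i}f_i$. It is logarithmic if $d_1\ge\dots\ge d_r$, and
$\deg(L,M_d)=\deg(L,M_0)+\sum d_i$.

\begin{Lem}\label{BK}
Let $L$ be a lattice with $g\,\pd L\subset L$, where $g$ is a polynomial of degree
$\gamma\ge1$, and let $d_i-d_{i+1}\ge2r\gamma$ for all $i$. Suppose that $(L,M_d)$ has
degree zero and that no differential submodule of $\cU$ has positive degree in it.
Then there is $d'\in\Z^r$ with $|d_i'-d_i|\le r\gamma$ such that $M_{d'}$ is
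logarithmic and $(L,M_{d'})$ is trivial.
\end{Lem}

\begin{proof}
Take $e_i,k_i$ for $(L,M_d)$ as in \S\ref{general}, and write
$\pd e_i=\sum_j\Omega_{ij}e_j$. As $M_d$ is logarithmic,
$\Omega_{ij}=O(t^{k_j-k_i-1})$. As $g\Omega_{ij}$ is a polynomial, $\Omega_{ij}=0$
whenever $k_i-k_j\ge\gamma$. If $k_l-k_{l+1}\ge\gamma$ for some $l$, then
$e_1,\dots,e_l$ span a differential submodule of degree $k_1+\dots+k_l>0$, which is
excluded. Since $\sum k_i=0$, we get $|k_i|\le r\gamma$ for all $i$.

Put $K=\operatorname{diag}(k_i)$ and let $\varphi$ be the column of the vectors
$t^{d_i}f_i$. Then $e=z^KQ\varphi$ with $Q\in GL_r(\C[[z]])$. Reorder $\varphi$ by a
permutation $\sigma$ so that all leading principal minors of $Q(0)$ are nonzero. Then
$Q=Q_-Q_+$ over $\C[[z]]$, with $Q_-$ lower unitriangular and $Q_+$ upper triangular.
The $k_i$ are nonincreasing, so $z^KQ_+z^{-K}\in GL_r(\C[[z]])$. The poles of the
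unitriangular matrix $z^KQ_-z^{-K}$ can be removed by row operations with coefficients
in $\C[t]$. Hence there is $\Gamma\in GL_r(\C[t])$ with
\[
\Gamma e=\widetilde Q\,z^K\varphi,\qquad \widetilde Q\in GL_r(\C[[z]]).
\]
So $\Gamma e$ is a basis both of $L$ and of $M_{d'}$, where
$d'_{\sigma(i)}=d_{\sigma(i)}-k_i$. The gaps in $d$ ensure that $d'$ is nonincreasing.
\end{proof}

For any $L$ one can find $d$ with the required gaps and with $\deg(L,M_d)=0$, by
increasing $d_1$ or decreasing $d_r$. This gives the following.

\begin{Cor}\label{irr}
If $\cU$ is irreducible and regular singular at infinity, then for every lattice $L$
there is a logarithmic $M$ such that $(L,M)$ is trivial.
\end{Cor}

\section{Modules of Abelian integrals closed under integration}\label{modules}

We say that a lattice $L$ is {\em closed under integration} if $L\subset\pd L$. When
$H(x,y)$ is regular at infinity, $\cP$ is finitely generated \cite{Gav,Nov}, and by
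(\ref{prim}) it is such a lattice. Here we construct substitutes for $\cP$ in the
general case.

Let $\cD\subset\cP[1/\Delta]$ consist of the elements which are
$O(|t-t_j|^{-\varepsilon})$ in sectors at each $t_j$, for every $\varepsilon>0$. This
is Deligne's lattice, whose exponents have real parts in $[0,1)$, see \cite{De1}. It
satisfies $\Delta\pd\cD\subset\cD$ and $\cD[1/\Delta]=\cP[1/\Delta]$. Put
\[
\cP_k=\cP\cap\Delta^{-k}\cD\quad(k\ge0),\qquad
\cL=\{u\in\cP_0:\ (\Delta\pd)^iu\in\cP_0\text{ for all }i\ge0\}.
\]
Clearly $\cP=\bigcup_k\cP_k$. The module $\cP_0$ is an analogue of the
Brieskorn--Deligne lattice of \cite{DS}.

\begin{Prop}\label{lattices}
The modules $\cP_k$ and $\cL$ are lattices closed under integration. Each of them has a
basis of Abelian integrals whose period matrix is nondegenerate outside $\Sigma$.
Moreover, $\Delta\pd\cL\subset\cL$.
\end{Prop}

\begin{proof}
By the Leibniz rule $\cL$ is a $\C[t]$-module, and by definition it is stable under
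$\Delta\pd$. Since $\cD$ is finitely generated, $\Delta^N\cD\subset\cP$ for some $N$.
The module $\Delta^N\cD$ is stable under $\Delta\pd$, so
\[
\Delta^N\cD\subset\cL\subset\cP_k\subset\Delta^{-k}\cD .
\]
Thus $\cL$ and $\cP_k$ are lattices which become equal to $\cP[1/\Delta]$ after
inverting $\Delta$. So their bases are nondegenerate outside $\Sigma$.

Let $u\in\cP_k$, and choose $v\in\cP$ with $\pd v=u$ by (\ref{prim}). Integration
preserves the bound $O(|t-t_j|^{-k-\varepsilon})$, so $v\in\cP_k$. If $u\in\cL$, then
$v\in\cP_0$ and $\Delta\pd v=\Delta u\in\cL$. Hence $v\in\cL$.
\end{proof}

\section{Derivation of the irredundant hypergeometric system}\label{derivation}

In this section $m=2$. The monodromy on $V$ need not be semisimple, but it has the
following weaker property.

\begin{Lem}\label{split}
There is a subrepresentation $W\subset V$ such that
\begin{enumerate}
\item[(i)] $W$ and $V/W$ are semisimple;
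\item[(ii)] $W$ contains no nonzero vector fixed by the whole monodromy group;
\item[(iii)] $W$ has a $T_\infty$-invariant complement in $V$.
\end{enumerate}
\end{Lem}

\begin{proof}
Extend $H$ to a morphism $S\to\mathbb P^1$, where $S$ is a smooth projective rational
surface containing $\C^2$. Removing finitely many more points from the base does not
change the monodromy group. So we may assume that over the remaining set this morphism is
smooth and $S\setminus\C^2$ is an unramified covering. Let $\overline F$ be the
compactified fibre, possibly disconnected, and put $W=H^1(\overline F,\C)\subset V$.

Taking residues embeds $V/W$ into the permutation representation on
$\overline F\setminus F$, so $V/W$ is semisimple. By Deligne's theorems on smooth
projective families \cite[4.2.6 and 4.1.1]{De2}, $W$ is semisimple, and its invariant
vectors come from $H^1(S,\C)=0$. This proves (i) and (ii).

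By semistable reduction for pointed curves and the Picard--Lefschetz formula
\cite[Ch.~X]{ACG}, some power $T_\infty^q$ is induced by a product of Dehn twists, all
of the same sign, along disjoint circles $c_i\subset F$. Thus $N=T_\infty^q-1$ is
given by
\[
N\alpha=\pm\sum_i\alpha(c_i)\,c_i^*,
\]
where $c_i^*\in W$ is Poincar\'e dual to $c_i$ in $\overline F$. Let $W_c$ be the span
of the $c_i^*$, so that $NV\subset W_c$. If $\alpha\in W$ is real and $N\alpha=0$, then
$\sum\alpha(c_i)c_i=0$ in $H_1(\overline F,\mathbb R)$. Applying $\alpha$ gives
$\sum\alpha(c_i)^2=0$. So the kernel of $N|_W$ is the annihilator of the classes $c_i$,
and $N|_W$ has rank $\dim W_c$. Therefore $NV=NW$, that is, $V=W+\ker N$.

On $\ker N$ the operator $T_\infty$ has finite order. Hence $W\cap\ker N$ has an
invariant complement in $\ker N$, and this is a complement to $W$ in $V$.
\end{proof}

\Remark Part (iii) reflects the existence of the relative monodromy filtration
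\cite{SZ}. For polynomials with isolated singularities, the weight structure of $V$
and its constant summand are described in \cite{DS}.

\medskip
The next lemma shows where the hypergeometric shape comes from.

\begin{Lem}\label{shape}
Let $L$ be a lattice closed under integration on which $\pd$ is injective, and let $e$
be a basis of $L$ satisfying (\ref{loginf}). Then $(t-A)\pd e=Be$ with constant $A$ and
$B$. Here $A$ is the matrix of multiplication by $t$ on the $\C[t]$-module $\pd L/L$.
\end{Lem}

\begin{proof}
Let $r$ be the rank of $L$, and let $L^k$ be the space of its elements whose
coordinates in the basis $e$ have degree at most $k$. Write $\Omega=R/t+O(t^{-2})$. If
the row of coordinates of $u\in L$ has leading term $c\,t^{k+1}$, then that of $\pd u$
is $c\,(k+1+R)\,t^k+O(t^{k-1})$. The matrix $k+1+R$ is invertible for all large $k$.
So $L\subset\pd L$ implies $L^k\subset\pd L^{k+1}$ for all large $k$.

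The elements of $\pd L^0$ have coordinates $O(1/t)$, so $\pd L^0\cap L=0$. Since $\pd$
is injective,
\[
\dim(L^k\oplus\pd L^0)=r(k+1)+r=\dim\pd L^{k+1}.
\]
Thus $\pd L^{k+1}=L^k\oplus\pd L^0$ for all large $k$, and $\pd L=L\oplus\pd L^0$.

The identity $t\,\pd u=\pd(tu)-u$ shows that $\pd L$ is a $\C[t]$-module. Therefore
$t\,\pd e_i=\sum_ja_{ij}\pd e_j+u_i$ with $a_{ij}\in\C$ and $u_i\in L$. The
coordinates of $u_i$ are polynomials, and they are bounded at infinity by
(\ref{loginf}). Hence they are constant.
\end{proof}

Now let $L\subset\cP$ be any lattice closed under integration. We construct a
hypergeometric basis of $L$ in two steps.

{\em Removing the constants.} Let $C$ be the kernel of $\pd$ on $L$, and let
$\cW\subset\cV$ correspond to $W$. The elements of $C$ are invariant vectors of $V$. By
(ii), $C$ injects into $V/W$. By (i), there is a projection $\pi:\cV\to\C(t)\otimes C$
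which commutes with $\pd$ and vanishes on $\cW$.

In a basis of $C$, the module $\pi(L)$ consists of rational vector functions, and each
of them is the derivative of another. If one of them had a pole at $a\in\C$, its
product with a suitable power of $t-a$ would have a simple pole at $a$. This is
impossible for a derivative. So $\pi(L)\subset\C[t]\otimes C\subset L$, and
\[
L=(\C[t]\otimes C)\oplus L',\qquad L'=L\cap\cV',\quad\cV'=\ker\pi .
\]
A basis of $C$ satisfies the hypergeometric system with $A=t_1\cdot\mathrm{Id}$ and
$B=0$. The lattice $L'$ in $\cV'$ is closed under integration, and $\pd$ is injective
on it.

{\em Choosing the lattice at infinity.} Take a composition series
$0=\cU^0\subset\dots\subset\cU^l=\cV'$ passing through $\cW$. By (i) and (iii), it
splits at infinity. That is, there are differential submodules $\cN_i$ of
$\wh{\cV'}_\infty$ with
\[
\wh{\cU^i}_\infty=\cN_1\oplus\dots\oplus\cN_i\qquad\text{for all }i .
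\]
Apply Corollary~\ref{irr} to $\cU^i/\cU^{i-1}$ with the lattice induced by $L'$, and
regard the resulting logarithmic lattice $M_i$ as lying in $\cN_i$. Then
$M=\bigoplus M_i$ is logarithmic. The bundle $(L',M)$ is an iterated extension of
trivial bundles, so it is trivial. Thus $L'$ has a basis satisfying (\ref{loginf}), and
by Lemma~\ref{shape} this basis satisfies a hypergeometric system.

Suppose in addition that $\Delta\pd L\subset L$. Then $\Delta$ annihilates
$\pd L'/L'$, so $\Delta(A)=0$. As $\Delta$ has simple roots, a constant change of basis
makes $A$ diagonal, with entries in $\Sigma$. By Proposition~\ref{lattices} this
applies to $L=\cL$. We have proved our main result.

\begin{Thm}\label{main}
Let $H\in\C[x,y]$ be any nonconstant polynomial, and let $\mu$ be the first Betti
number of its generic fibre.
\begin{enumerate}
\item[(a)] There are polynomial one-forms $\omega_1,\dots,\omega_\mu$ whose period
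matrix $X(t)$ is nondegenerate at every $t\notin\Sigma$ and satisfies
\begin{equation}\label{okubo}
(t-A)\dot X(t)=BX(t),\qquad A,B\in\operatorname{Mat}_{\mu\times\mu}(\C),
\end{equation}
where $A$ is diagonal and its diagonal entries are atypical values of $H$. In
particular, this system is Fuchsian at all its singular points, including infinity.
\item[(b)] Every finitely generated $\C[t]$-module of Abelian integrals which has rank
$\mu$ and is closed under integration has a basis whose period matrix satisfies a
system (\ref{okubo}), with $A$ not necessarily diagonalizable. This applies to each of
the modules $\cP_k$, and to $\cP$ itself whenever it is finitely generated.
\end{enumerate}
\end{Thm}

\Remark For $H$ regular at infinity, (b) with $L=\cP$ gives the system of \cite{Nov}
with $B_1=0$, as in \cite{Sab}. Part (a) goes further even for these $H$. One cannot
require the forms in (a) to generate all of $\cP$. Indeed, for such $H$ the module
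$\pd\cP/\cP$ is the Jacobian algebra, and $\Delta(H)$ does not annihilate it if $H$ has
a critical point which is not quasi-homogeneous \cite{Nov}. By its definition, $\cL$ is
the largest submodule of $\cP_0$ which has a basis with at most Fuchsian singularities
on $\Sigma$ and no others in $\C$.

\section{Picard--Fuchs system can always be made Fuchsian}\label{higher}

We return to arbitrary $m$. Lemma~\ref{split} is no longer available, and we use a
topological property of the monodromy instead. The next statement is a sufficient
condition for solvability of the Riemann--Hilbert problem. Its proof glues a
subrepresentation to a quotient, as is usual for reducible monodromy
(cf.~\cite{AB,Ma}). The hypothesis provides the room needed to adjust the degrees.

\begin{Prop}\label{RH}
Let $T_1,\dots,T_s$ be invertible operators on a finite-dimensional space
$Y=Y_1\oplus\dots\oplus Y_s$, with $(T_j-1)Y\subset Y_j$ for all $j$. Then the
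representation of $\pi_1(\C\setminus\Sigma)$ which they define is the monodromy of a
Fuchsian system with no singular points outside $\Sigma\cup\{\infty\}$.
\end{Prop}

\begin{proof}
Let $\cY$ be the corresponding differential module. Over $\C\setminus\Sigma$ we always
use the lattice of holomorphic sections. We must choose logarithmic lattices at the
points of $\Sigma\cup\{\infty\}$ so that the resulting bundle is trivial. For $s=1$ an
Euler system does this. Let $s\ge2$, and argue by induction on $\dim Y$.

Call a subspace $U$ {\em graded} if it is the sum of the subspaces $U_i=U\cap Y_i$. Let
$U$ be a minimal nonzero graded subrepresentation, and put $u=\dim U$, $u_i=\dim U_i$.
The quotient $Y/U$ satisfies the hypothesis. So $\cY/\cU$ has logarithmic lattices
$L''_p$, $p\in\Sigma\cup\{\infty\}$, defining a trivial bundle.

{\em The structure of $U$.} Suppose first that $u>1$, and let $Z\subset U$ be the space
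of vectors fixed by all $T_i$. If $U'$ is a proper subrepresentation of $U$, then
$\sum_i(T_i-1)U'$ is a graded subrepresentation contained in $U'$. It must be zero, so
$U'\subset Z$. By minimality, $Z\cap U_i=0$ for all $i$. Also $U_i\ne U$, since
otherwise an eigenvector of $T_i$ in $U$ would span a graded subrepresentation. Fix $j$
with $u_j>0$. If instead $u=1$, put $Z=0$ and fix $j$ with $u_j=0$.

In both cases all proper subrepresentations of $U$ lie in $Z$, and
\begin{equation}\label{choice}
u_j<u,\qquad Z\cap U_j=0,\qquad u_j>0\ \text{ if }Z\ne0 .
\end{equation}

{\em Gluing.} At each $p$ lift a basis of $L_p''$ to $\wh\cY_p$. Under $z\pd_z$ the
lifts generate a finitely generated $\C[[z]]$-module $\widetilde L_p$, which projects
onto $L''_p$. Put $K_p=\widetilde L_p\cap\wh\cU_p$. If $L_p'$ is a logarithmic lattice
in $\wh\cU_p$ containing $K_p$, then $L'_p+\widetilde L_p$ is a logarithmic lattice in
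$\wh\cY_p$ which induces $L'_p$ and $L''_p$. So it suffices to find such lattices
$L_p'$ defining a trivial bundle on $\cU$.

At $t_j$ we choose the lifts in a special way. Let $Y'$ be the sum of $Y_j$ and a
complement to $U+Y_j$ in $Y$. Then $Y'$ is $T_j$-invariant, because it contains $Y_j$.
Also $Y'+U=Y$ and $Y'\cap U=U_j$. Take the lifts in the submodule of $\wh\cY_{t_j}$
corresponding to $Y'$. Then $K_{t_j}$ lies in the submodule $\cN\subset\wh\cU_{t_j}$
corresponding to $U_j$.

{\em The lattices on $\cU$.} Fix logarithmic lattices $\Lambda_i\supset K_{t_i}$ in
$\wh\cU_{t_i}$, $i=1,\dots,s$. For $n\ge0$ let $L(n)$ be the lattice given by
$\Lambda_i$ at $t_i$ for $i\ne j$, and at $t_j$ by
\[
\Lambda_j(n)=(\Lambda_j\cap\cN)+z^{un}\Lambda_j .
\]
This local lattice is logarithmic, contains $K_{t_j}$, and has colength $un(u-u_j)$ in
$\Lambda_j$. In particular $\Delta\pd L(n)\subset L(n)$. In the notation of
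\S\ref{triv}, choose $d\in\Z^u$ with gaps at least $2us$ and $\deg(L(0),M_d)=0$. Put
\[
d(n)=d+n(u-u_j)(1,\dots,1).
\]
Then $(L(n),M_{d(n)})$ has degree zero for all $n$.

We check the remaining hypothesis of Lemma~\ref{BK}. If $Z=0$ there is nothing to
check. Otherwise let $\cZ\subset\cU$ correspond to $Z$. By (\ref{choice}),
$\wh\cZ_{t_j}$ injects into $\wh\cU_{t_j}/\cN$. The image of $\Lambda_j(n)$ in this
quotient is $z^{un}$ times a fixed lattice. Hence the bundle induced on $\cZ$ is a
subsheaf of a fixed bundle twisted by
\[
\mathcal O\bigl(-un+n(u-u_j)\bigr)=\mathcal O(-nu_j).
\]
Since $u_j>0$, for large $n$ it has no subsheaf of positive degree. All proper
submodules of $\cU$ lie in $\cZ$, so the hypothesis holds.

Lemma~\ref{BK} gives a logarithmic lattice $M_{d'}$ such that $(L(n),M_{d'})$ is
trivial and $d_i'\ge d_i+n(u-u_j)-us$. Since $u_j<u$, this lattice contains $K_\infty$
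when $n$ is large.
\end{proof}

The homology $Y=H_{m-1}(F,\C)$ satisfies the hypothesis of Proposition~\ref{RH}. This
is known \cite{Br,NN,DN}, and we recall the reason. Join the base point to small discs
around the $t_j$ by paths which are otherwise disjoint. Let $N_j$ be the preimage under
$H$ of the $j$th disc together with its path. The union of the $N_j$ is homotopy
equivalent to $\C^m$, so the boundary map
\[
\bigoplus_jH_m(N_j,F;\C)=H_m\Bigl(\bigcup_jN_j,F;\C\Bigr)\longrightarrow Y
\]
is an isomorphism. The image $Y_j$ of the $j$th summand is the kernel of
$Y\to H_{m-1}(N_j,\C)$. It contains $(T_j-1)Y$, because a cycle and its transport
around $t_j$ are homologous in $N_j$.

Thus the dual of $\cV$ has a basis satisfying a Fuchsian system. The dual basis also
satisfies a Fuchsian system, and it is a basis of $\cP[1/\Delta]$ over
$\C[t,1/\Delta]$. Multiplying it by a high power of $\Delta$ moves it into $\cP$ and
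only adds scalars to the residues. We obtain the following theorem.

\begin{Thm}\label{fuchs}
For every nonconstant polynomial $H$ on $\C^m$, $m\ge2$, there are polynomial
$(m-1)$-forms $\omega_1,\dots,\omega_\mu$ whose period matrix is nondegenerate at every
$t\notin\Sigma$ and satisfies
\[
\dot X(t)=\sum_{j=1}^s\frac{R_j}{t-t_j}\,X(t),\qquad
R_j\in\operatorname{Mat}_{\mu\times\mu}(\C).
\]
\end{Thm}

For tame polynomials this system can again be taken hypergeometric. Here it is enough
to combine Sabbah's results with Bolibruch's approach to the Birkhoff standard form
\cite{Bo1}.

\begin{Prop}\label{tame}
Theorem~\ref{main}(a) holds, with $(m-1)$-forms, for every polynomial on $\C^m$ which
is cohomologically tame in the sense of \cite{Sab}.
\end{Prop}

\begin{proof}
Let $G$ be the Gauss--Manin system of $H$, a $\C[t]\langle\pd\rangle$-module with
$G[1/\Delta]=\cP[1/\Delta]$. We use the following facts from \cite{Sab}.
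\begin{itemize}
\item The operator $\pd$ is bijective on $G$. With $\theta=\pd^{-1}$, the module $G$
is free of rank $\mu$ over $\C[\theta,\theta^{-1}]$, and $t$ acts as
$\theta^2\pd_\theta$.
\item The point $\theta=\infty$ is regular singular. At $\theta=0$, $G$ is formally a
direct sum of regular singular modules twisted by the exponentials $e^{-t_j/\theta}$.
\item The classes of the forms $dH\wedge\eta$ make up a $\C[\theta]$-lattice $G'$ in
$G$, which maps onto $\cP$.
\item The natural map to $G$ from the direct image with proper supports has kernel and
cokernel isomorphic to sums of copies of $\C[t]$.
\end{itemize}
The image of the last map is pure, hence semisimple \cite{MS}. Inverting $\pd$ kills
$\C[t]$, so $G$ is a semisimple connection in the variable $\theta$.

In each irreducible summand of $G$ choose a $\C[\theta]$-lattice whose completion at
$\theta=0$ is a direct sum of logarithmic lattices of the regular singular modules
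above. It is stable under $t$, and modulo $\theta$ the action of $t$ is
diagonalizable, with eigenvalues in $\Sigma$. Apply Corollary~\ref{irr} in the variable
$\theta$ to each summand. We get a $\C[\theta,\theta^{-1}]$-basis $e$ of $G$ with
$te=(A+\theta B)e$, where $A,B$ are constant and $A$ may be taken diagonal. Then
\begin{equation}\label{rec}
(t-A)\,\theta^ke=(B+k)\,\theta^{k+1}e\qquad(k\in\Z).
\end{equation}
Take $N$ so large that $\theta^Ne$ lies in $G'$ and $B+k$ is invertible for all
$k\ge N$. The image of $\theta^Ne$ consists of Abelian integrals. By (\ref{rec}) it
generates $\cP[1/\Delta]$ over $\C[t,1/\Delta]$, so its period matrix is nondegenerate
outside $\Sigma$. Finally, (\ref{rec}) with $k=N-1$ gives
$(t-A)\dot X=(B+N-1)X$.
\end{proof}

\Remark Two questions are left open. For non-tame polynomials in three or more
variables, we do not know whether the Fuchsian system of Theorem~\ref{fuchs} can always
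be chosen in the form (\ref{okubo}). Lemma~\ref{split} is the only step of
\S\ref{derivation} that uses $m=2$. Also, unlike \cite{NY}, our construction does not
estimate the degrees of the forms or the size of the entries of $B$.

\end{document}
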